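\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\renewcommand{\P}{\mathbf P}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ep}{\varepsilon}
\newcommand{\dd}{\mathrm d}

\title{The Metropolis algorithm on a disordered tree:\\
Necessary and sufficient conditions for the Einstein relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the Metropolis algorithm on the $d$-regular tree, with an objective
function given by a branching random walk with increment $X$. Maillard and
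Zeitouni proved an Einstein relation for its speed when $X$ is bounded and the
environment is reversible at some inverse temperature $\beta_0$. We treat all
reversible laws, with no moment assumption. In the supercritical case, the
Einstein relation always holds from the left, and it holds from the right if and
only if $X$ has an exponential moment. The speed at inverse temperature
$\beta_0+\beta$ is positive if and only if $\beta>0$ and
$\int_0^\infty e^{\beta x}P(X<-x)^d\,\dd x<\infty$. Both results come from a formula
for the speed that is exact at every temperature. We also prove that
reversibility is necessary: a bounded law satisfies the Einstein relation for all
acceptance rules and all large degrees only if it is reversible. Without
reversibility, lowering the temperature can turn a positive speed into a negative
one.
\end{abstract}

\section{Introduction}

Put i.i.d.\ weights on the edges of a regular tree, and let $S(w)$ be the total
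weight of the path from the root to $w$. Aldous \cite{Aldous} introduced this
landscape as a test case for the Metropolis algorithm. The performance of the
algorithm is measured by its speed, the linear rate at which $S$ grows along the
trajectory. Aldous asked whether some temperature gives a positive speed whenever
the maximum of $S$ over the $n$th level grows linearly in $n$.

Maillard and Zeitouni \cite{MZ} gave a positive answer for bounded weights with a
symmetry that makes the environment reversible at one inverse temperature
$\beta_0$. The speed vanishes at $\beta_0$, and they proved the \emph{Einstein
relation}: its derivative there is half the asymptotic variance, which is positive.
Their theorem determines the sign of the speed in an unspecified neighborhood of
$\beta_0$. They remarked that some unbounded laws should be accessible too, and
that a correction term may appear without reversibility.

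In this paper we find out what each hypothesis is needed for. Boundedness can be
replaced by the existence of one exponential moment, and by nothing weaker. For
every reversible law we give the set of temperatures with positive speed
explicitly, endpoint included. Finally, among bounded laws, the Einstein relation
characterizes reversibility.

\subsection{Definition of the model and statement of the main results}

Fix $d\ge3$ and put $b=d-1$. We work on the $d$-regular tree with root $\rho$, so
that $\rho$ has $d$ children and every other vertex has $b$. The level of $w$ is
$|w|$ and its parent is $\bar w$. The edge $\{\bar w,w\}$ carries a mark $X(w)$.
The marks are independent copies of a real random variable $X$ which is not almost
surely zero. They form the environment $\omega$, with law $\P$. Set $S(\rho)=0$ and
$S(w)=S(\bar w)+X(w)$. We use two conditions from \cite{MZ}, each only where it is
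explicitly assumed.
\begin{itemize}
\item[(XR)] For some $\beta_0>0$ and all measurable $\varphi\ge0$,
$E[e^{\beta_0X}\varphi(X)]=E[\varphi(-X)]$.
\item[(XM)] $\inf_{t\ge0}\,b\,E[e^{tX}]>1$.
\end{itemize}
Condition (XR) says that $e^{\beta_0x/2}P(X\in\dd x)$ is a symmetric measure. Under
(XR), condition (XM) reads $b\,E[e^{\beta_0X/2}]>1$.

An \emph{acceptance function} is a nondecreasing map $h\colon(0,\infty)\to(0,1]$
with $h(\infty)=1$ and $h(x)=xh(1/x)$. The usual choices are $\min(1,x)$ and
$x/(1+x)$. Since $h(x)/x$ is nonincreasing, $h$ is continuous. We do not impose the
regularity condition (H2) of \cite{MZ}. For an inverse temperature $\theta>0$, let
$a_\theta(x)=h(e^{\theta x})$ and $\bar a_\theta=E[a_\theta(X)]$. Then
\begin{equation}\label{eq:a}
a_\theta(x)=e^{\theta x}a_\theta(-x),\qquad
h(1)\min(1,e^{\theta x})\le a_\theta(x)\le1 .
\end{equation}

The Metropolis algorithm $(V_n)_{n\ge0}$ starts at $\rho$. From a vertex $u$ it
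\emph{proposes} a uniformly chosen edge $\{u,w\}$. It \emph{accepts} the proposal
and moves to $w$ with probability $a_\theta(S(w)-S(u))$, and otherwise stays at $u$.
We write $P^u_\omega$ for the quenched law of the chain started at $u$, and
$\PP_\theta$, $\EE_\theta$ for the annealed law and expectation from $\rho$. Set
$S_n=S(V_n)$ and
\[
r(\theta)=\lim_{n\to\infty}S_n/n .
\]
Whenever (XR) is assumed, we write $\beta=\theta-\beta_0$. The quantity $v_\beta$ of
\cite{MZ} is thus $r(\beta_0+\beta)$.

\begin{theorem}\label{th:main}
Assume \textup{(XR)} and \textup{(XM)}.
\begin{enumerate}
\item[(1)] The limit $\sigma^2=\lim_n\EE_{\beta_0}[S_n^2]/n$ exists and lies in
$(0,\infty)$.
\item[(2)] For every $\theta>0$, the limit $r(\theta)$ exists $\PP_\theta$-almost
surely and is a finite constant. It is negative for $\theta<\beta_0$ and zero at
$\beta_0$. For $\beta>0$, we have $r(\beta_0+\beta)>0$ if
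\[
I(\beta):=\int_0^\infty e^{\beta x}\,P(X<-x)^d\,\dd x<\infty,
\]
and $r(\beta_0+\beta)=0$ if $I(\beta)=\infty$.
\item[(3)] We have
\[
\lim_{\beta\uparrow0}\frac{r(\beta_0+\beta)}\beta=\frac{\sigma^2}2,\qquad
\lim_{\beta\downarrow0}\frac{r(\beta_0+\beta)}\beta=
\begin{cases}
\sigma^2/2&\text{if $E[e^{\delta|X|}]<\infty$ for some $\delta>0$,}\\
0&\text{otherwise.}
\end{cases}
\]
\end{enumerate}
\end{theorem}

Not even $E|X|<\infty$ is assumed here. If (XR) holds and (XM) fails, both sides of
the Einstein relation vanish (Remark~\ref{rem:sub}), so the question of its
validity is settled for all reversible laws.

Here are three examples. If $X$ is bounded or Gaussian and satisfies (XR) and (XM),
the speed is positive for all $\theta>\beta_0$. Next, let $X$ have a density
proportional to $e^{-\sqrt{|x|}}\min(1,e^{-\beta_0x})$, with $\beta_0$ small. Then
(XR) and (XM) hold, all moments of $X$ are finite and $\sigma^2>0$, but no
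$\theta>0$ gives a positive speed. Aldous's question therefore has a negative answer
for this law. Finally, replace $e^{-\sqrt{|x|}}$ by $e^{-|x|}/(1+|x|)$. The speed is
then positive exactly on $(\beta_0,\beta_0+d]$, and it jumps to zero at the right
endpoint.

We turn to (XR). For bounded $X$ satisfying (XM) the speed is still defined. Say
that \emph{the Einstein relation holds at $\theta$} if $r(\theta)=0$ and
$r'(\theta)=\frac12\lim_n\EE_\theta[S_n^2]/n$. Call an acceptance function
\emph{smooth} if it is $C^1$ with $h'>0$. Smooth acceptance functions satisfy all
the conditions of \cite{MZ}.

\begin{theorem}\label{th:converse}
Let $X$ be bounded, with $E[X]<0$ and $P(X>0)>0$. The following are equivalent.
\begin{enumerate}
\item[(i)] $X$ satisfies \textup{(XR)}.
\item[(ii)] For every smooth $h$ and all large $d$, the Einstein relation holds at
some $\theta>0$.
\end{enumerate}
Moreover, if \textup{(XR)} fails, there is a smooth $h$ such that, for all large $d$,
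the Einstein relation holds at no $\theta>0$.
\end{theorem}

The failure is already visible for $h(x)=\min(1,x)$. If $X$ has negative mean and
takes the two values $-1$ and $t>0$, then the ratio of $r'$ to the asymptotic
variance, at the zero of $r$, tends to $1/(1+t)$ as $d\to\infty$; see
Proposition~\ref{prop:larged}. The sign pattern of Theorem~\ref{th:main}(2) also
depends on (XR).

\begin{theorem}\label{th:sign}
There exist a degree $d$, a smooth $h$, a bounded $X$ of negative mean satisfying
\textup{(XM)}, and $0<\theta_1<\theta_2$, such that $r(\theta_1)>0>r(\theta_2)$.
\end{theorem}

The function $h$ in Theorem~\ref{th:sign} is chosen for the purpose. We do not know
whether this can happen for $\min(1,x)$ or $x/(1+x)$.

\subsection{Related works}

The closest result is \cite[Theorem~1.1]{MZ}, which gives parts (1) and (3) of
Theorem~\ref{th:main} and the existence of the speed for bounded $X$. (We take the
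definition of $\sigma^2$ from their Theorem~2.1.) Its proof combines the weak
Einstein relation of Lebowitz and Rost \cite{LR} with higher moments of regeneration
times, as in \cite{GMP,Guo}. See \cite{BX} for a recent quantitative result on
diffusions, and \cite{BHOZ} for biased walks on Galton--Watson trees. Under the
hypotheses of Theorem~\ref{th:main}, the regeneration times may have infinite mean
at every $\theta>\beta_0$, and we take a different route.

We use time reversal. Lemma~\ref{lem:rev} is a fluctuation relation of
Gallavotti--Cohen type. The principle that such relations contain linear response
theory goes back to Gallavotti \cite{Gal} and Lebowitz and Spohn \cite{LS}, and the
hyperbolic tangent identity in \eqref{eq:two} is a familiar consequence of this kind
of symmetry. Faggionato and Silvestri \cite{FS} reverse the pieces of a renewal
decomposition on periodic graphs. On trees, A\"id\'ekon \cite{Aid14} computed the
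speed of the biased walk by reversing trajectories and rerooting the environment.
Our regeneration times are a symmetric variant of those in \cite{LPP}.

A\"id\'ekon \cite{Aid08} studied the rate of escape of a related walk, which has no
rejections. For bounded weights on Galton--Watson trees he found a criterion for
positive speed outside a critical case. For unbounded weights on regular trees he
gave a sufficient condition, which in our notation is
$\int_0^\infty e^{\theta x}P(X<-x)^{d-1}\dd x<\infty$. We borrow his bound on the number
of visited vertices per level, and the first step of Lemma~\ref{lem:tail} is close to
his Lemma~2.2. Lemma~\ref{lem:depth} follows the scheme of
\cite[Lemmas~4.4 and~4.5]{MZ}. For differentiation of the speed on trees through
regeneration, see \cite{BT}.

\subsection{Overview of the proofs and outline of the paper}

We cut the trajectory at the accepted steps whose edge is \emph{proposed} only once.
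The resulting blocks depend on disjoint sets of marks, and their definition does not
depend on the direction of time. Reversing the blocks yields a formula for
$r(\theta)$, Proposition~\ref{prop:formula}, in which durations no longer appear.
The Einstein relation then needs only spatial estimates.

Section~\ref{sec:rev} contains the reversal identity, and Section~\ref{sec:brw} the
estimates on effective conductances. The formula for the speed is proved in
Section~\ref{sec:reg}. In Section~\ref{sec:range} we decide when the blocks have
finite mean duration, and prove Theorem~\ref{th:main}. Theorems~\ref{th:converse}
and~\ref{th:sign} are proved in Section~\ref{sec:nonrev}. The letters $C$ and
$\alpha$ denote positive constants that may change from line to line. We often omit
the subscript $\theta$.

\section{Time reversal}\label{sec:rev}

Color the edges by $1,\dots,d$, so that each vertex sees each color once. For every
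vertex $w$, a unique color-preserving automorphism of the tree sends $w$ to $\rho$.
A \emph{history} is a finite or infinite word in the alphabet
$\{1,\dots,d\}\times\{\text{accept},\text{reject}\}$. Given a starting point, which is
$\rho$ by default, it determines the trajectory and the edges proposed. For a finite
history $\gamma$, we write $|\gamma|$ for its length and $\gamma^*$ for the reversed
word. We identify $\gamma$ with the event that the first $|\gamma|$ steps follow it.

\begin{lemma}\label{lem:rev}
Assume \textup{(XR)}. For every history $\gamma$ of length $n$ and every measurable
$\varphi\ge0$,
\[
\EE_\theta[\varphi(S_n);\gamma^*]=\EE_\theta[e^{-\beta S_n}\varphi(-S_n);\gamma].
\]
In particular, $S_n$ is symmetric under $\PP_{\beta_0}$.
\end{lemma}

\begin{proof}
Let $w$ be the endpoint of $\gamma$. Started from $w$, the history $\gamma^*$ retraces
the same trajectory. Each rejection has the same probability in both directions.
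Applying \eqref{eq:a} to the accepted steps, we get
$P^w_\omega(\gamma^*)=e^{-\theta S(w)}P^\rho_\omega(\gamma)$.

Under the probability measure $e^{\beta_0S(w)}\dd\P$, the marks are independent. By
(XR), those between $\rho$ and $w$ have the law of $-X$, and the others have the law
of $X$. Rerooting at $w$ reverses the orientation of exactly the edges between $\rho$
and $w$. So under this measure the environment seen from $w$ has law $\P$. Therefore
\[
\EE_\theta[\varphi(S_n);\gamma^*]
=\E\big[e^{\beta_0S(w)}P^w_\omega(\gamma^*)\varphi(-S(w))\big]
=\E\big[e^{-\beta S(w)}P^\rho_\omega(\gamma)\varphi(-S(w))\big].\qedhere
\]
\end{proof}

\begin{remark}\label{rem:sub}
Suppose that (XR) holds and (XM) fails. Let $s=\beta_0/2<\theta$ and
$\lambda=\min(s,\theta-s)$. Detailed balance gives
$P^\rho_\omega(V_n=w)\le\min(1,e^{\theta S(w)})$, whence
\[
\EE_\theta[e^{\lambda|S_n|}]\le\sum_{|w|\le n}\E[e^{sS(w)}]\le1+2n .
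\]
Thus $S_n=O(\log n)$ almost surely and in $L^2$. It follows that $\sigma^2=0$ and that
$r=0$ on $(\beta_0/2,\infty)$.
\end{remark}

\section{Estimates on the branching random walk}\label{sec:brw}

Up to holding times, $(V_n)$ is the random walk on the network in which the edge
$\{\bar w,w\}$ has conductance $e^{\theta S(\bar w)}a_\theta(X(w))$. We use the series
and parallel laws and Rayleigh monotonicity; see \cite[Chapter~2]{LP}. For
$w\ne\rho$, set
\[
c(w)=d\cdot P^{\bar w}_\omega(V_1=w,\ V_n\ne\bar w\text{ for all }n\ge1)\in[0,1].
\]
This is the effective conductance from $\bar w$ to infinity through $w$, divided by
$e^{\theta S(\bar w)}$. It depends only on $X(w)$ and the marks below $w$. If
$w^1,\dots,w^b$ are the children of $w$, then
\begin{equation}\label{eq:rec}
\frac1{c(w)}=\frac1{a_\theta(X(w))}+\frac{e^{-\theta X(w)}}{c(w^1)+\dots+c(w^b)} .
\end{equation}
Let $c,c_1,c_2,\dots$ be independent copies of $c(w)$. By \eqref{eq:rec},
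$\P(c=0)=\P(c=0)^b$, so this probability is $0$ or $1$. Consequently $c>0$ almost
surely if and only if, for some $\ep\in(0,1)$,
\begin{equation}\label{eq:C}
\P(c_1+\dots+c_{d-2}<\ep d)\le(2d)^{-4}.\tag{C$_\ep$}
\end{equation}

\begin{lemma}\label{lem:trans}
Assume \textup{(XR)} and \textup{(XM)}. For every compact $\Theta\subset(0,\infty)$,
there is $\ep>0$ such that \eqref{eq:C} holds for all $\theta\in\Theta$.
\end{lemma}

\begin{proof}
Let $(U_n)$ be a random walk with step $X$, and let $m=E[e^{\beta_0X/2}]>1/b$. Under
the tilted law $\widetilde P$, the steps have distribution
$m^{-1}e^{\beta_0x/2}P(X\in\dd x)$. This distribution is symmetric, nondegenerate and
has an exponential moment. We have
\[
P(U_n\ge1)\ge m^ne^{-\beta_0\sqrt n/2}\,\widetilde P(1\le U_n\le\sqrt n).
\]
By the central limit theorem we can choose $n$, and then $M$, such that
\[
b^nP\Big(U_n\ge1,\ \min_{k\le n}U_k\ge-M\Big)>1 .
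\]
The associated Galton--Watson process, with generations $n$ levels apart, is
supercritical. So with positive probability, $S$ grows at least linearly along some
ray descending from a given vertex. The subtrees rooted at one level are independent.
Hence, almost surely, there is such a ray $w_0=\rho,w_1,w_2,\dots$ through any given
child $w_1$ of $\rho$. By \eqref{eq:a},
\[
\frac1{c(w_1)}\le\frac1{h(1)}\sum_{k\ge1}e^{-\theta\min(S(w_{k-1}),S(w_k))},
\]
and the right side is bounded on $\Theta$. Thus $\inf_{\theta\in\Theta}c(w_1)>0$ almost
surely.
\end{proof}

The next lemma transfers the condition $I(\beta)<\infty$ from $X$ to the conductance
without any loss. Define
\[
Z=-\theta^{-1}\log c\ge0,\qquad F(y)=\P(Z>y),\qquad f(y)=P(-X>y).
\]

\begin{lemma}\label{lem:tail}
Assume \textup{(XR)} and \textup{(XM)}. Let $\beta>0$ satisfy $I(\beta)<\infty$, and put
$\kappa=\beta/d$. Then $g(y):=e^{\kappa y}f(y)$ and $e^{\kappa y}F(y)$ both belong to
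$L^d(\R)\cap L^\infty(\R)$.
\end{lemma}

\begin{proof}
Since $f$ and $F$ are nonincreasing, the $L^d$ bounds imply the $L^\infty$ bounds. We
have $g\in L^d$ by hypothesis. In particular $E[e^{-sX}]<\infty$ for $s=3\kappa/4$.
By \eqref{eq:a} and \eqref{eq:rec},
\begin{equation}\label{eq:Z}
Z\le C_0+(Z'-X)^+,\qquad Z'=\min(Z_1,Z_2),
\end{equation}
where $C_0=\theta^{-1}\log(1+1/h(1))$, and $Z_1,Z_2$ are copies of $Z$ that are
independent of each other and of $X$.

\emph{Step} 1. Define $Z^{(n)}$ like $Z$, using the conductance to the descendants
$n$ levels below $w$ in place of infinity. Then $0\le Z^{(n)}\uparrow Z$ and
$Z^{(0)}\le C_0+X^-$. Inequality \eqref{eq:Z} holds with $Z^{(n+1)}$ on the left and
$Z^{(n)}_1,Z^{(n)}_2$ on the right. Put $m_n=\E[e^{sZ^{(n)}}]$. Since
$e^{s\min(z_1,z_2)}\le e^{s\ell}+e^{sz_1}\mathbf 1_{\{z_2>\ell\}}$, we get
\[
m_{n+1}\le e^{sC_0}\Big(1+E[e^{-sX}]\big(e^{s\ell}+F(\ell)\,m_n\big)\Big).
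\]
By Lemma~\ref{lem:trans}, $F(\ell)\to0$. So the coefficient of $m_n$ is less than $1$
for large $\ell$, and $\E[e^{sZ}]=\sup_nm_n<\infty$. As $\P(Z'>y)=F(y)^2$ and
$2s>\kappa$, it follows that $\E[e^{\kappa Z'}]<\infty$.

\emph{Step} 2. For $y>0$, \eqref{eq:Z} gives
$e^{\kappa y}F(y+C_0)\le\E[e^{\kappa Z'}g(y-Z')]$. By Minkowski's inequality, the right
side has $L^d$ norm at most $\E[e^{\kappa Z'}]\,\|g\|_d$. On $(-\infty,C_0]$ it suffices to
use $F\le1$.
\end{proof}

\section{Regeneration times}\label{sec:reg}

Step $k$ of a finite or infinite history is a \emph{cut step} if it is accepted and
no other step of that history proposes the same edge. Let $\tau_1<\tau_2<\cdots$ be
the cut steps of the infinite history of the chain, and write
\[
\tau=\tau_1,\qquad Y=S_\tau,\qquad\Delta=\max_{n\le\tau}|V_n| .
\]
Fix an edge $e_0$ at $\rho$, and let $\mathcal E$ be the event that $e_0$ is never
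proposed. Put $q_\theta=\PP_\theta(\mathcal E)$ and
$\QQ_\theta=\PP_\theta(\,\cdot\mid\mathcal E)$. We also write $\QQ_\theta[\,\cdot\,]$ for
expectation under $\QQ_\theta$. The aim of this section is the following formula.

\begin{proposition}\label{prop:formula}
Assume \textup{(XR)} and \textup{(XM)}. For every $\theta>0$,
\begin{equation}\label{eq:two}
\QQ_\theta[Y]=\QQ_\theta[Y\tanh(\beta Y/2)],\qquad
\QQ_\theta[\tau]=\frac{\EE_\theta[e^{-\beta Y}]}{\bar a_\theta q_\theta^2}\in(0,\infty].
\end{equation}
The speed exists almost surely and, with the convention $1/\infty=0$,
\begin{equation}\label{eq:formula}
r(\theta)=\bar a_\theta q_\theta^2\,
\frac{\QQ_\theta[Y\tanh(\beta Y/2)]}{\EE_\theta[e^{-\beta Y}]} .
\end{equation}
\end{proposition}

We will use the following observation repeatedly. The quenched probability of a finite
history depends only on the marks of the edges that it proposes. Hence, under $\PP$
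and given the past of the chain, the marks of the edges not yet proposed are i.i.d.\
copies of $X$. In particular, consider the chain from its first visit to $w\neq\rho$
until it next proposes $\{\bar w,w\}$. Up to a permutation of the colors, this is an
independent copy of the chain started at $\rho$ and run until it proposes $e_0$.

The first two lemmas do not use (XR).

\begin{lemma}\label{lem:depth}
Assume \eqref{eq:C}. Then $q\ge\ep/2$ and $\tau<\infty$ almost surely. Moreover, with
constants depending on $\ep$ only,
\[
\PP(\text{the chain visits $\rho$ after reaching level $L$})\le Ce^{-\alpha L},\qquad
\PP(\Delta>L)\le Ce^{-\alpha L}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:C}, $(d-2)\E[c]\ge\ep d/2$. Hence $q\ge b\,\E[c]/d\ge\ep/2$ and
$\bar a\ge\E[c]\ge\ep/2$.

\emph{Step} 1. Let $L\ge1$ and $|w|=L+1$. Call an ancestor of $w$ at a level in
$\{1,\dots,L\}$ \emph{leaky} if the sum of $c$ over its $d-2$ children off the path to
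$w$ is at least $\ep d$. For fixed $w$, these $L$ events are independent. The
probability that some $w$ has fewer than $L/2$ leaky ancestors is therefore at most
$d^{L+1}2^L(2d)^{-2L}\le2^{-L}$. To go from $w$ to $\rho$, the chain must visit every
leaky ancestor. On arriving at one, it leaves the path forever at the next step with
probability at least $\ep$. So the probability of visiting $\rho$ after level $L+1$ is
at most $2^{-L}+(1-\ep)^{L/2}$.

\emph{Step} 2. The chain is irreducible, so it reaches every level. We perform trials,
starting with $L_0=0$. Trial $i$ begins when level $L_i$ is first reached. It succeeds
if the next step moves to a child and the edge just crossed is never proposed again.
That step is then a cut step. Given the past, the trial succeeds with probability at
least $(b/d)\bar aq\ge\ep^2/6$.

A failure is detected at a stopping time. In that case, let $L_{i+1}$ be one plus the
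largest level visited up to that time. By Step~1, the conditional probability that
the trial fails and $L_{i+1}-L_i\ge L+2$ is at most $Ce^{-\alpha L}$. Hence, for
$\alpha'=\alpha'(\ep)$ small enough,
\[
\EE\big[e^{\alpha'(L_{i+1}-L_i)};\text{ trial $i$ fails}\,\big|\,\text{past}\big]
\le1-\ep^2/12 .
\]
If $i_*$ is the first successful trial, this gives
$\EE[e^{\alpha'L_{i_*}}]\le12/\ep^2$. Finally, $\Delta\le L_{i_*}+1$.
\end{proof}

A \emph{block} is a finite history whose only cut step is its last step.

\begin{lemma}\label{lem:blocks}
Assume \eqref{eq:C}. Let $\gamma$ be a block of length $n$, and let $B$ be an event
depending on the marks of the edges proposed by $\gamma$. Then
\begin{equation}\label{eq:blocks}
\PP(\tau=n,\gamma,B)=q\,\PP(\gamma,B),\qquad
\QQ(\tau=n,\gamma,B)=\PP(\gamma,B)\,\mathbf 1_{\{\gamma\text{ does not propose }e_0\}}.
\end{equation}
All $\tau_k$ are almost surely finite. Under $\PP$ and under $\QQ$, the pieces
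\[
\big(S_{\tau_k+j}-S_{\tau_k},\ |V_{\tau_k+j}|-|V_{\tau_k}|\big)_{0\le j\le\tau_{k+1}-\tau_k},
\qquad k\ge1,
\]
are i.i.d., with the law of $(S_j,|V_j|)_{0\le j\le\tau}$ under $\QQ$.
\end{lemma}

\begin{proof}
A cut step enters a subtree in which no edge has been proposed, and the history never
leaves that subtree. So the parts of a history before and after a cut step propose
disjoint sets of edges, and their own cut steps are the other cut steps of the whole
history. It follows that $\tau=n$ if and only if the first $n$ steps form a block and
its last edge is never proposed again. Given the block and its marks, this last event
has probability $q$, which proves \eqref{eq:blocks}. Conditionally on this event, the
future has law $\QQ$, up to a permutation of the colors. Now iterate.
\end{proof}

By \eqref{eq:blocks}, the first block together with its marks has a density under
$\QQ_\theta$, with respect to a measure that does not depend on $\theta$. This density
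is
\begin{equation}\label{eq:density}
d^{-\tau}\prod_{k\le\tau\text{ accepted}}a_\theta(x_k)
\prod_{k\le\tau\text{ rejected}}(1-a_\theta(x_k)),
\end{equation}
where $x_k$ is the increment of $S$ proposed at step $k$.

We say that a family of random variables has \emph{uniformly exponential tails} if the
probability of exceeding $x$ is at most $Ce^{-\alpha x}$, with common constants.

\begin{lemma}\label{lem:moments}
Assume \textup{(XR)} and \textup{(XM)}, and let $\theta$ range over a compact subinterval
of $(0,\infty)$.
\begin{enumerate}
\item[(1)] Under $\PP_\theta$, the variable $Y$ is tight and $\max_{n\le\tau}S_n$ has
uniformly exponential tails. So does $\max_{n\le\tau}|S_n|$ if
$E[e^{\delta|X|}]<\infty$ for some $\delta>0$.
\item[(2)] Under $\QQ_\theta$, the variable $\max_{n\le\tau}|S_n|$ has uniformly
exponential tails.
\item[(3)] The functions $q_\theta$ and $\QQ_\theta[Y^2]$ are continuous in $\theta$.
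\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:trans}, the constants in Lemma~\ref{lem:depth} are uniform in
$\theta$.

(1) The tightness of $\Delta$ implies that of $Y$. Since $E[e^{\beta_0X}]=1$, a union
bound gives
\[
\PP\Big(\max_{n\le\tau}S_n>x\Big)\le Ce^{-\alpha L}+d^{L+1}e^{-\beta_0x}.
\]
Take for $L$ a small multiple of $x$. For $|S_n|$, replace the last term by
$d^{L+1}E[e^{\delta|X|}]^Le^{-\delta x}$.

(2) As $q\ge\ep/2$, only the lower tail remains. Kill the chain when it proposes
$e_0$, and let $G$ be the quenched Green function of the killed chain. Then
$G(\rho,\rho)\le d$. By detailed balance,
\begin{equation}\label{eq:green}
G(u,w)=e^{\theta(S(w)-S(u))}G(w,u)\le e^{\theta(S(w)-S(u))}G(u,u).
\end{equation}
Hence $P^\rho_\omega(\mathcal E,\ w\text{ is visited})\le d\,e^{\theta S(w)}$, and
\[
\QQ\Big(\min_{n\le\tau}S_n<-x\Big)\le q^{-1}\big(Ce^{-\alpha L}+d^{L+2}e^{-\theta x}\big).
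\]
We conclude as in (1).

(3) The probability of each finite history is continuous in $\theta$. So $q_\theta$ is
upper semicontinuous, as a decreasing limit of continuous functions. The probability
$p_L(\theta)$ of reaching level $L$ before proposing $e_0$ is a countable sum of
nonnegative continuous functions, and is lower semicontinuous. By
Lemma~\ref{lem:depth}, $0\le p_L-q\le Ce^{-\alpha L}$. So $q_\theta$ is lower
semicontinuous too. Finally, the probability density \eqref{eq:density} is continuous in
$\theta$. By Scheff\'e's lemma, the law of $Y$ under $\QQ_\theta$ is continuous in total
variation. Together with (2), this gives the continuity of $\QQ_\theta[Y^2]$.
\end{proof}

\begin{lemma}\label{lem:lln}
Assume either \textup{(a)} that \textup{(XR)} and \textup{(XM)} hold, or \textup{(b)} that
$X$ is bounded and $c>0$ almost surely. Then $S_n/n\to\QQ[Y]/\QQ[\tau]$ almost surely.
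Suppose in addition that $\QQ[Y]=0$ and $\QQ[\tau]<\infty$, and in case \textup{(a)} that
$\theta=\beta_0$. Then
\[
\EE[S_n^2]/n\to\QQ[Y^2]/\QQ[\tau]\in(0,\infty).
\]
\end{lemma}

\begin{proof}
Let $Y_k=S_{\tau_{k+1}}-S_{\tau_k}$, and let $M_k$ be the maximum of $|S_j-S_{\tau_k}|$ over
$\tau_k\le j\le\tau_{k+1}$. The pairs $(Y_k,M_k)$ are i.i.d. They have exponential tails,
by Lemma~\ref{lem:moments} in case (a) and by Lemma~\ref{lem:depth} in case (b). Let
$K_n=\max\{k:\tau_k\le n\}\le n$. Then $K_n\to\infty$ and $K_n/n\to1/\QQ[\tau]$ almost
surely, and for $n\ge\tau$,
\[
|S_n-S_\tau-(Y_1+\dots+Y_{K_n-1})|\le M_{K_n}.
\]
The law of large numbers gives the first claim.

Under the additional hypotheses, Anscombe's central limit theorem for a random number
of summands shows that $S_n/\sqrt n$ is asymptotically centered normal with variance
$\QQ[Y^2]/\QQ[\tau]$. This variance is positive because a single accepted step is a
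block. It remains to show that $\EE[S_n^4]=O(n^2)$. We have
\[
S_n^+\le\max_{j\le\tau}S_j+\max_{k\le n}|Y_1+\dots+Y_k|+\max_{k\le n}M_k .
\]
The first term has an exponential tail, so Doob's inequality gives
$\EE[(S_n^+)^4]=O(n^2)$. In case (b), the same argument applies to $-S_n$. In case (a),
$S_n$ is symmetric by Lemma~\ref{lem:rev}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:formula}]
By Lemma~\ref{lem:lln}, it suffices to prove \eqref{eq:two}.

\emph{Step} 0. For a color $s$, let $\mathcal A_s$ be the set of finite histories that
have no cut step and do not propose the edge of color $s$ at their endpoint. The empty
history is included. The blocks are exactly the elements of some $\mathcal A_s$ followed
by an accepted step of color $s$. Reversal preserves cut steps. So
$\mathcal A_s^*=\{\gamma^*:\gamma\in\mathcal A_s\}$ consists of the histories that have no
cut step and do not propose the edge of color $s$ at $\rho$.

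Call a measure $\nu$ on $\R$ \emph{$\beta$-symmetric} if
$\int\varphi(y)\,\nu(\dd y)=\int e^{-\beta y}\varphi(-y)\,\nu(\dd y)$ for all measurable
$\varphi\ge0$. Convolution preserves this property. By Lemma~\ref{lem:rev} with $n=1$,
the measure $J(\dd x)=a_\theta(x)P(X\in\dd x)$ is $\beta$-symmetric. In particular,
$\int e^{-\beta x}J(\dd x)=\bar a$.

\emph{Step} 1: the displacement. Let $\mathcal B_{s,s'}$ be the set of
$\gamma\in\mathcal A_s^*\cap\mathcal A_{s'}$ for which the edge of color $s$ at $\rho$ differs
from the edge of color $s'$ at the endpoint. We apply \eqref{eq:blocks} and average over
the color $s$ of $e_0$. This shows that the law of $Y$ under $\QQ$ is $d^{-2}\,\nu*J$,
where
\[
\nu=\sum_{s,s'}\ \sum_{\gamma\in\mathcal B_{s,s'}}\PP(\gamma,\ S_{|\gamma|}\in\cdot\,).
\]
Reversal is a bijection from $\mathcal B_{s,s'}$ onto $\mathcal B_{s',s}$. By
Lemma~\ref{lem:rev}, $\nu$ is $\beta$-symmetric, and so is the law of $Y$.

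The function $\varphi(y)=y/(1+e^{\beta y})$ satisfies $|\varphi(y)|\le|y|$ and
$e^{-\beta y}\varphi(-y)=-\varphi(y)$. Hence $\QQ[\varphi(Y)]=0$. Since
$y-2\varphi(y)=y\tanh(\beta y/2)$, the first identity follows.

\emph{Step} 2: the duration. Consider a finite history with at least one cut step, and
split it after each of its cut steps. We obtain a first block, then any number of blocks
that each avoid the preceding cut edge, and finally an element of $\mathcal A_s^*$, where
$s$ is the color of the last cut edge. Conversely, every such concatenation has exactly
these cut steps. The parts propose disjoint sets of edges, so their annealed
probabilities multiply.

Let $\Gamma(z)=\sum_{\gamma\in\mathcal A_s^*}z^{|\gamma|}\PP(\gamma)$, which does not depend on
$s$. Let $o_n$ be the probability that the history of the first $n$ steps has no cut
step. Summing over all finite histories and using \eqref{eq:blocks}, we get for
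$0<z<1$
\[
\frac1{1-z}=\sum_{n\ge0}o_nz^n+\frac{\EE[z^\tau]}q\cdot\frac1{1-\QQ[z^\tau]}\cdot\Gamma(z).
\]
Here $o_n\le\PP(\tau>n)\to0$. Thus, as $z\uparrow1$,
\[
\frac{1-\QQ[z^\tau]}{1-z}=(1+o(1))\,\frac{\Gamma(z)}q .
\]
Monotone convergence gives $\QQ[\tau]=\Gamma(1)/q$, whether this is finite or not. On the
other hand, \eqref{eq:blocks} and Lemma~\ref{lem:rev} give
\[
\EE[e^{-\beta Y}]=q\sum_s\sum_{\gamma\in\mathcal A_s}\EE[e^{-\beta S_{|\gamma|}};\gamma]\cdot
\frac1d\int e^{-\beta x}J(\dd x)=q\,\bar a\,\Gamma(1).
\]
This proves the second identity.
\end{proof}

\section{The range of positive speed}\label{sec:range}

By Proposition~\ref{prop:formula}, the speed has the sign of $\beta$ unless the blocks
have infinite mean duration. We now decide when that happens.

\begin{proposition}\label{prop:finite}
\textup{(1)} If $c>0$ almost surely and $E[e^{\theta X}]<\infty$, then
$\QQ_\theta[\tau]<\infty$.

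\textup{(2)} Assume \textup{(XR)} and \textup{(XM)}, and let $\beta>0$. Then
$\QQ_\theta[\tau]<\infty$ if and only if $I(\beta)<\infty$.
\end{proposition}

Let $\pi(u)$ be the quenched probability that $u$ is visited. It does not depend on the
marks below $u$. As in \cite[Lemma~2.1]{Aid08},
\begin{equation}\label{eq:visited}
\sum_{|u|=n}\E[\pi(u)]\le1/q .
\end{equation}
Indeed, for $n\ge1$, consider the events that $u$ is visited and that $\{\bar u,u\}$ is
never proposed after the first visit. They are disjoint, and their probabilities are
$q\,\E[\pi(u)]$.

\begin{proof}[Proof of Proposition~\ref{prop:finite}]
\emph{Step} 1: necessity in (2). Let $w$ be the first child of $\rho$ that is visited.
Consider the event that the very next step moves to a child $w'$ of $w$ with
$X(w')\le0$, and that $\{w,w'\}$ is never proposed again. Given the marks $X_1,\dots,X_d$
at the root, this event has probability $p=(b/d)\,E[a_\theta(X);X\le0]\,q>0$. On it,
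$V_\tau\in\{w,w'\}$, so $Y\le\max_iX_i$. Therefore
\[
\EE[e^{-\beta Y}]\ge p\,E\big[e^{-\beta\max(X_1,\dots,X_d)}\big]\ge p\,\beta I(\beta).
\]
By \eqref{eq:two}, $I(\beta)=\infty$ implies $\QQ[\tau]=\infty$.

\emph{Step} 2: reduction to the Green function. Let $G$ be as in \eqref{eq:green}. The
killed chain lives on a $b$-ary tree, to which we restrict all sums. We claim that
$\QQ[\tau]<\infty$ as soon as
\begin{equation}\label{eq:goal}
\sup_n\sum_{|w|=n}\E[G(\rho,w)]<\infty .
\end{equation}
Let $\mathcal N_n$ be the total time spent at level $n$. Under \eqref{eq:goal},
$\sup_n\QQ[\mathcal N_n]<\infty$. By Lemmas~\ref{lem:depth} and~\ref{lem:blocks}, there is
$C$ such that, $\QQ$-almost surely, $\max_{j\le\tau_k}|V_j|\le Ck$ for all large $k$. Hence
\[
\QQ[\tau]=\lim_k\frac{\tau_k}k\le\liminf_k\frac1k\sum_{n\le Ck}\mathcal N_n ,
\]
and the right side is almost surely finite by Fatou's lemma.

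\emph{Step} 3: reduction to a random walk. Let $w_0=\rho,\dots,w_n=w$ be the path to
$w$. For $1\le j\le n$, let $e^{-\theta Z_j}$ be the largest value of $c$ among the children
of $w_j$ that are not on this path. Put $Z_0=0$. Then
$G(w_j,w_j)\le d\,e^{\theta Z_j}$ for every $j$. The $Z_j$ are independent of each other
and of the marks on the path. They satisfy
\[
\P(Z_n>y)=F(y)^b,\qquad\P(Z_j>y)=F(y)^{b-1}\le F(y)\quad(1\le j<n).
\]
Fix $\ell>0$, and let $i$ be the last index with $Z_i\le\ell$. For every $j\ge i$, the
chain visits $w_i$ and then $w_j$ on its way to $w$. By \eqref{eq:green},
\[
G(\rho,w)\le\pi(w_i)\,G(w_j,w)\le d\,\pi(w_i)\,e^{\theta(S(w)-S(w_j)+Z_j)} .
\]
We minimize over $j\in\{i,\dots,n\}$, use $Z_i\le\ell$, and sum over $i$ and $w$. Since
$\pi(w_i)$ is independent of the marks below $w_i$, \eqref{eq:visited} gives
\begin{equation}\label{eq:sumR}
\sum_{|w|=n}\E[G(\rho,w)]\le\frac{d\,e^{\theta\ell}}q\sum_{k\ge0}b^kR_k .
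\end{equation}
Here $R_0=1$ and, for $k\ge1$,
\[
R_k=E\Big[e^{\theta U_k}\exp\Big(-\theta\max_{1\le j\le k}(U_j-Z_j)^+\Big);\
Z_1,\dots,Z_k>\ell\Big],
\]
where $(U_j)$ is a random walk from $0$ with step $X$, and $Z_1,\dots,Z_k$ are as above
with $n=k$.

In particular, $R_k\le(E[e^{\theta X}]F(\ell))^k$. Under the hypotheses of (1), the series
in \eqref{eq:sumR} therefore converges for large $\ell$. This proves (1).

\emph{Step} 4: sufficiency in (2). Let $I(\beta)<\infty$, and let $\kappa$ and $g$ be as in
Lemma~\ref{lem:tail}. Write $F_\ell(y)=F(\max(y,\ell))$. By (XR), the factor
$e^{\beta_0U_k}$ turns $(U_j)$ into a random walk $(y_j)$ with step $-X$. We use the
identity $e^{-\theta M^+}=\int_0^\infty\theta e^{-\theta t}\mathbf 1_{\{M<t\}}\dd t$, integrate
out the $Z_j$, and shift the walk by $-t$. This yields
\begin{equation}\label{eq:Rk}
R_k\le\int_0^\infty\theta e^{-\beta_0t}\,
E\Big[e^{\beta y_k}F(y_k)^b\prod_{j=1}^{k-1}F_\ell(y_j)\,\Big|\,y_0=-t\Big]\dd t .
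\end{equation}

Let $\lambda\ge0$, and let $\phi\ge0$ be nonincreasing. For every real $\zeta$ we have
$e^{\lambda\zeta}\phi(\zeta)\le e^\lambda\int_{\zeta-1}^\zeta e^{\lambda z}\phi(z)\,\dd z$. Also
$P(y-X>z)=e^{\kappa(y-z)}g(z-y)$. Hence
\begin{equation}\label{eq:onestep}
E\big[e^{\lambda(y-X)}\phi(y-X)\big]\le
e^{\lambda+\kappa y}\int_\R e^{(\lambda-\kappa)z}\phi(z)\,g(z-y)\,\dd z .
\end{equation}
If the expectation is restricted to $\{y-X>0\}$, the integral may be restricted to
$z>-1$.

Put $W(y)=e^{\kappa y^+}$. First take $\lambda=\beta$ and $\phi=F^b$ in
\eqref{eq:onestep}. Since $\beta-\kappa=b\kappa$, H\"older's inequality with exponents
$d/b$ and $d$, together with Lemma~\ref{lem:tail}, gives
\[
E\big[e^{\beta(y-X)}F(y-X)^b\big]\le
e^{\beta+\kappa y}\,\|e^{\kappa\,\cdot}F\|_d^{\,b}\,\|g\|_d\le C\,W(y).
\]
Next take $\lambda=\kappa$ and $\phi=F_\ell$, and split according to the sign of $y-X$:
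\[
E\big[F_\ell(y-X)W(y-X)\big]\le
F(\ell)+e^{\kappa+\kappa y}\|g\|_\infty\int_{-1}^\infty F_\ell(z)\,\dd z .
\]
The function $F$ is integrable on $(-1,\infty)$, so the integral tends to $0$ as
$\ell\to\infty$. For large $\ell$, the right side is thus at most $W(y)/(2b)$ for all $y$.

By the Markov property and these two bounds, the expectation in \eqref{eq:Rk} is at most
$C(2b)^{1-k}W(-t)=C(2b)^{1-k}$. So the series in \eqref{eq:sumR} converges, and
\eqref{eq:goal} holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
(1) At $\theta=\beta_0$, \eqref{eq:two} gives $\QQ[Y]=0$ and $\QQ[\tau]=1/(\bar aq^2)$. By
Lemma~\ref{lem:lln}, the limit $\sigma^2$ exists, and
\[
\sigma^2=\bar a_{\beta_0}q_{\beta_0}^2\,\QQ_{\beta_0}[Y^2]\in(0,\infty).
\]

(2) By Proposition~\ref{prop:formula}, $r(\theta)$ exists. It has the sign of $\beta$ if
$\QQ[\tau]<\infty$, and it vanishes otherwise. For $\theta\le\beta_0$, convexity gives
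$E[e^{\theta X}]\le1$, so Proposition~\ref{prop:finite}(1) applies. For $\beta>0$, use
Proposition~\ref{prop:finite}(2).

(3) We have $|\beta^{-1}y\tanh(\beta y/2)-y^2/2|\le\beta^2y^4/24$. By
Lemma~\ref{lem:moments}(2) and (3),
\[
\bar a_\theta q_\theta^2\,\beta^{-1}\QQ_\theta[Y\tanh(\beta Y/2)]\longrightarrow\sigma^2/2
\qquad\text{as }\beta\to0 .
\]
By the tightness in Lemma~\ref{lem:moments}(1), $e^{-\beta Y}\to1$ in
$\PP_\theta$-probability. The tail bounds in the same lemma show that
$\EE_\theta[e^{-2\beta Y}]$ stays bounded as $\beta\uparrow0$, and also as $\beta\downarrow0$
if $X$ has an exponential moment. In these cases $\EE_\theta[e^{-\beta Y}]\to1$, and
\eqref{eq:formula} gives $r(\theta)/\beta\to\sigma^2/2$.

Finally, suppose that $I(\beta)<\infty$ for some $\beta>0$. Then the left tail of $X$
decays exponentially, by Lemma~\ref{lem:tail}. So does the right tail, by (XR). Thus if
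$X$ has no exponential moment, $I(\beta)=\infty$ for all $\beta>0$, and $r$ vanishes on
$[\beta_0,\infty)$.
\end{proof}

\section{Nonreversible environments}\label{sec:nonrev}

In this section $X$ is bounded and (XR) is not assumed. If $c>0$ almost surely, then
Lemma~\ref{lem:lln} and Proposition~\ref{prop:finite}(1) show that
$r(\theta)=\QQ_\theta[Y]/\QQ_\theta[\tau]$, with a finite denominator. So $r(\theta)$ has the
sign of $\QQ_\theta[Y]$.

We will use the following recursion twice; compare \cite{PD}. Declare each edge open
with probability $p$, independently. Let $p_n$ be the probability that a given vertex
other than $\rho$ is the root of an open complete $M$-ary tree of depth $n$. Then
\begin{equation}\label{eq:PD}
p_0=1,\qquad p_{n+1}=P\big(\mathrm{Bin}(b,p\,p_n)\ge M\big).
\end{equation}
By compactness, $\lim_np_n$ is the probability that it is the root of an infinite such
tree.

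\subsection{Large degrees}

\begin{proposition}\label{prop:larged}
Let $X$ be bounded, with $E[X]<0$ and $P(X>0)>0$. Let $h$ be smooth or equal to
$\min(1,x)$. Then $\psi(\theta)=E[Xa_\theta(X)]$ has a unique zero $\theta_*>0$. For large
$d$, the speed $r$ has a unique zero $\theta_d>0$, and it is differentiable there. As
$d\to\infty$,
\[
\theta_d\to\theta_*,\qquad r'(\theta_d)\to\psi'(\theta_*),\qquad
\lim_n\EE_{\theta_d}[S_n^2]/n\to E[X^2a_{\theta_*}(X)].
\]
\end{proposition}

\begin{proof}
The function $\psi$ is $C^1$, with $\psi'>0$, $\psi(0+)=h(1)E[X]<0$ and
$\psi(\infty)=E[X^+]>0$. This gives the first claim.

\emph{Step} 1. Let $p=P(X\ge0)$, and open the edges with a nonnegative mark. For large
$d$, \eqref{eq:PD} with $M=2$ gives $p_n\ge1/2$ for all $n$, by induction. If $X(w)\ge0$
and $w$ is the root of an infinite open binary tree, then
$1/c(w)\le h(1)^{-1}\sum_{k\ge0}2^{-k}$. Thus $\P(c\ge h(1)/2)\ge p/2$. By Hoeffding's
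inequality, \eqref{eq:C} holds with $\ep=p\,h(1)/8$, for all $\theta>0$ and all large $d$.
By Lemma~\ref{lem:depth}, $\Delta$ and $|Y|$ have exponential tails under $\PP_\theta$ and
$\QQ_\theta$, uniformly in $\theta>0$ and in large $d$.

\emph{Step} 2. Let $\QQ_\theta^\infty$ describe the following experiment. Independent
copies $x_1,x_2,\dots$ of $X$ are proposed, and $x_k$ is accepted with probability
$a_\theta(x_k)$. The experiment stops at the first acceptance $\tau$, and $Y=x_\tau$. Then
\[
\QQ_\theta^\infty[\tau]=1/\bar a_\theta,\qquad
\QQ_\theta^\infty[Y]=\psi(\theta)/\bar a_\theta,\qquad
\QQ_\theta^\infty[Y^2]=E[X^2a_\theta(X)]/\bar a_\theta .
\]
Call a block \emph{simple} if its steps propose distinct edges at $\rho$ and only the last
one is accepted. Record the sequence of proposed increments and decisions in the first
block. By \eqref{eq:blocks}, its law under $\QQ_\theta$, restricted to simple blocks, has
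density $\prod_{j=1}^\tau(1-j/d)^+$ with respect to $\QQ_\theta^\infty$. Since
$\bar a_\theta\ge p\,h(1)$, the law of this sequence converges to $\QQ_\theta^\infty$ in total
variation, uniformly in $\theta>0$. With Step~1, we get
$\QQ_\theta[Y]\to\psi(\theta)/\bar a_\theta$ uniformly on $(0,\infty)$. In particular, all zeros
of $r$ approach $\theta_*$.

\emph{Step} 3. Restrict $\theta$ to a compact interval $\Theta\subset(0,\infty)$ with
$\theta_*$ in its interior. All acceptance probabilities are then at least some $a_0>0$.
At each step, the level increases with probability at least $2a_0/3$ and decreases with
probability at most $1/d$. For large $d$, Azuma's inequality gives
$\PP(|V_n|\le a_0n/4)\le e^{-\alpha n}$. Since
\[
\{\tau>n\}\subset\{|V_n|\le a_0n/4\}\cup\{\Delta>a_0n/4\},
\]
the variable $\tau$ has exponential tails under $\QQ_\theta$, uniformly in $\theta\in\Theta$
and in large $d$.

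Let $\Xi_\theta$ be the derivative in $\theta$ of the logarithm of \eqref{eq:density}. It is
continuous in $\theta$, and $|\Xi_\theta|\le C\tau$. For smooth $h$, this holds because
$0<h<1$ and $X$ is bounded. For $\min(1,x)$, rejections occur only when $x_k<0$, and each
contributes $|x_k|/(e^{\theta|x_k|}-1)\le1/\theta$. So the densities at $\theta$ and $\theta'$
differ by a factor of at most $e^{C|\theta-\theta'|\tau}$. By dominated convergence,
$\QQ_\theta[\tau]$ is continuous, and $\QQ_\theta[Y]$ is $C^1$ with derivative
$\QQ_\theta[Y\Xi_\theta]$. The same is true under $\QQ_\theta^\infty$.

The variables $\tau$, $Y^2$ and $Y\Xi_\theta$ are functions of the sequence recorded in
Step~2, and they are uniformly integrable. Hence, uniformly on $\Theta$,
\[
\QQ_\theta[\tau]\to\frac1{\bar a_\theta},\qquad
\QQ_\theta[Y^2]\to\frac{E[X^2a_\theta(X)]}{\bar a_\theta},\qquad
\partial_\theta\QQ_\theta[Y]\to\partial_\theta\frac{\psi(\theta)}{\bar a_\theta}.
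\]
The last limit is positive near $\theta_*$. So for large $d$, the function $\QQ_\theta[Y]$
has exactly one zero $\theta_d$. At that point
$r'=\partial_\theta\QQ_\theta[Y]/\QQ_\theta[\tau]$, and Lemma~\ref{lem:lln} identifies the
variance. The stated limits follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:converse}]
If (XR) holds, then (XM) holds for large $d$, and Theorem~\ref{th:main} gives (ii).

For the other assertions, suppose that for every smooth $h$ there are infinitely many $d$
for which the Einstein relation holds at some $\theta$. We have to deduce (XR). By
Proposition~\ref{prop:larged}, for every smooth $h$,
\begin{equation}\label{eq:limitER}
\psi(\theta)=0\quad\Longrightarrow\quad\psi'(\theta)-\tfrac12E[X^2a_\theta(X)]=0 .
\end{equation}
Let $\theta_*$ be the zero of $\psi$ for $h_0(x)=x/(1+x)$. Define a signed measure $\nu$ on
$(0,\infty)$ by
\[
\int\phi\,\dd\nu=E\big[Xe^{\theta_*X/2}\phi(|X|)\big].
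\]
Take $\phi\in C_c^\infty(0,\infty)$ with $\int\phi\,\dd\nu=0$, and set
\[
h(e^y)=h_0(e^y)+s\,e^{y/2}\phi(|y|/\theta_*).
\]
For small $s\ne0$, this is a smooth acceptance function. It adds
$s\,E[Xe^{\theta X/2}\phi(\theta|X|/\theta_*)]$ to $\psi(\theta)$, so $\theta_*$ is still the zero
of $\psi$. At $\theta_*$, the difference in \eqref{eq:limitER} changes by
$(s/\theta_*)\int x\phi'(x)\,\nu(\dd x)$. This change must be zero.

Thus the linear functional $\phi\mapsto\int x\phi'\,\dd\nu$ vanishes on the kernel of
$\phi\mapsto\int\phi\,\dd\nu$. So it is a multiple of the latter, which means that
$-(x\nu)'=\lambda\nu$ as distributions on $(0,\infty)$, for some real $\lambda$. Then
$(x^{\lambda+1}\nu)'=0$, and $\nu$ is a multiple of $x^{-\lambda-1}\dd x$. Since $X$ is
bounded, $\nu=0$. This says that $e^{\theta_*x/2}P(X\in\dd x)$ is symmetric, which is (XR)
with $\beta_0=\theta_*$.
\end{proof}

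\subsection{A reversal of the sign of the speed}

In the following example, the chain at the higher temperature tries many steep descents,
and finds rare large gains below them. At the lower temperature it stops trying them and
follows a gentle downward slope.

\begin{proof}[Proof of Theorem~\ref{th:sign}]
Let $N$ be a large even integer. Take $b=N^{10}$, $\theta_1=\log N$, $\theta_2=2\log N$, and
\[
P(X=-1)=N^{-7},\qquad P(X=22)=N^{-11},\qquad P(X=-12)=1-N^{-7}-N^{-11}.
\]
Then $E[X]<0$. Condition (XM) holds because $b\,E[e^{tX}]\ge N^3e^{-t}+N^{-1}e^{22t}\ge N^2$.
Take the smooth acceptance function
\[
h(x)=\frac x{1+B\sqrt x+x},\qquad B=N^{23}.
\]
Throughout, $\theta\in\{\theta_1,\theta_2\}$. The terms $o(1)$ refer to $N\to\infty$ and are
uniform in the level. We call $X(w)$ the \emph{type} of $w$.

\emph{Step} 1: the environment. Put $\hat c=Bc$, and let $\hat C(w)$ be the sum of $\hat c$
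over the children of $w$. With $A=e^{\theta X(w)}$, we have $\sqrt A/2\le Bh(A)\le\sqrt A$. So
\eqref{eq:rec} gives
\begin{equation}\label{eq:chat}
\tfrac13\min\big(\sqrt A,A\hat C(w)\big)\le\hat c(w)\le\min\big(\sqrt A,A\hat C(w)\big).
\end{equation}

Call $w\ne\rho$ \emph{rich} if it is the root of an infinite complete $(N^3/2)$-ary tree of
descendants of type $-1$. By \eqref{eq:PD} and the Chernoff bound, $p_n\ge3/4$ implies
$p_{n+1}\ge1-e^{-\alpha N^3}$. So a vertex is rich with probability at least
$1-e^{-\alpha N^3}$. For a rich vertex, adding the resistances of the successive levels of
this tree gives
\[
\frac1{\hat C(w)}\le\sum_{k\ge1}2e^{\theta(k-1/2)}\Big(\frac2{N^3}\Big)^k\le\frac8{N^2}.
\]
Consequently,
\begin{equation}\label{eq:rich}
\hat c(w)\ge\sqrt A/3\qquad\text{if $w$ is rich and of type $-1$ or $22$.}
\end{equation}
In particular, $c>0$ almost surely, and $q\ge b\,\E[c]/d\ge N^{-32}$.

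Call a vertex \emph{lucky} if it has a rich child of type $22$. This has probability
$(1+o(1))/N$. Call $u\ne\rho$ \emph{typical} if
\begin{itemize}
\item $u$ is rich, and so is every vertex of type $22$ in the two levels below $u$;
\item $u$ and each of its children have at most $2N^3$ children of type $-1$;
\item $u$ has at least $N^9/2$ lucky children of type $-12$.
\end{itemize}
This property depends only on the marks below $u$. By Chernoff and union bounds, it fails
with probability at most $e^{-N}$.

\emph{Step} 2: the limiting ray. Let $(\xi_n)$ be the ray through the vertices
$V_{\tau_k}$. Decomposing at the last visit to a vertex $u$, we see that, given $\omega$,
the ray moves from $u$ to a child $w$ with probability proportional to $\hat c(w)$. By
Lemma~\ref{lem:blocks} and bounded convergence,
\[
\frac1n\sum_{k=1}^n\EE[X(\xi_k)]\longrightarrow\frac{\QQ[Y]}{\QQ[\,|V_\tau|\,]},
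\]
and the limit has the sign of $r(\theta)$. By \eqref{eq:visited}, for every $n\ge1$,
\[
\PP(\xi_n\text{ is not typical})\le e^{-N}/q=o(1).
\]

\emph{Step} 3: $\theta=\theta_1$. Here $\sqrt A=N^{X(w)/2}$. Suppose that $u$ is lucky. By
\eqref{eq:rich}, it has a child of type $22$ with $\hat c\ge N^{11}/3$. Its children of the
other types have total weight at most $N^{10}$. So the next vertex of the ray has type
$22$ with probability $1-o(1)$.

Suppose now that $u$ is typical and not lucky. Then it has no child of type $22$. By
\eqref{eq:chat}, each of its lucky children of type $-12$ has $\hat c\ge N^{-6}/3$, so these
have total weight at least $N^3/6$. Its children of type $-1$ have total weight at most
$2N^{5/2}$. Any other child $w$ has type $-12$ and has no child of type $22$. Hence
$\hat C(w)\le N^4+2N^{5/2}\le2N^4$ and $\hat c(w)\le2N^{-8}$, so these children have total
weight at most $2N^2$. The next vertex of the ray is therefore lucky with probability
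$1-o(1)$.

It follows that, with probability $1-o(1)$, at least one of $\xi_{n+1}$ and $\xi_{n+2}$ has
type $22$. Thus $\EE[X(\xi_{n+1})+X(\xi_{n+2})]\ge10-o(1)$ for $n\ge1$, and
$r(\theta_1)>0$.

\emph{Step} 4: $\theta=\theta_2$. Here $\sqrt A=N^{X(w)}$. A typical vertex has
$\hat C\ge N^2/8$, and its children of type $-12$ have total weight at most $N^{-2}$. So
$\PP(X(\xi_n)=-12)=o(1)$ for $n\ge2$.

Let $w$ be rich and of type $-1$ or $22$. By \eqref{eq:rich}, the chain started at $w$
never visits $\bar w$ with probability $c(w)/a_\theta(X(w))\ge1/3$. The richness of $w$ is
independent of $\pi(w)$ and $X(w)$. Arguing as for \eqref{eq:visited}, we find that the
expected number of visited vertices of these two types at level $n$ is at most $4$. Each
of them has a child of type $22$ with probability at most $1/N$. Hence, for $n\ge2$,
\[
\PP(X(\xi_{n+1})=22)\le\PP(X(\xi_n)=-12)+4/N=o(1).
\]
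Thus $\EE[X(\xi_n)]=-1+o(1)$ for $n\ge3$, and $r(\theta_2)<0$.
\end{proof}

\end{document}
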